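# The sharp dependence on complexity in weighted estimates for Haar shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treil proved that a Haar shift of complexity $\kappa$ on $\mathbb R^d$ has norm at most $C4^d\kappa[w]_{A_2}$ on $L^2(w)$. We show that for the usual cancellative shifts the exact order of growth is
$$\min\{\sqrt\kappa\,[w]_{A_2},\ [w]_{A_2}^{3/2}\},$$
with constants independent of the dimension. We also find the exact order on $L^p(w)$, $1<p<\infty$, for a scale of shifts running from the usual ones to the wider class in Treil's theorem.

## 1. Introduction

Let $\mathcal D$ be a dyadic lattice in $\mathbb R^d$. Write $\mathrm{ch}_jQ$ for the descendants of $Q$ of order $j$, and $\langle f\rangle_Q$ for the average of $f$ over $Q$. A weight is an a.e. positive, locally integrable function, and
$$[w]_{A_p}=\sup_{Q\in\mathcal D}\langle w\rangle_Q\langle w^{-1/(p-1)}\rangle_Q^{p-1}.$$
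A Haar function on $Q$ is supported on $Q$, is constant on the children of $Q$, and has mean zero. A *cancellative Haar shift with parameters $(m,n)$* (see [HPTV] or [T1, Definition 2.1]) is an operator
$$\mathbb Sf=\sum_{Q\in\mathcal D}\frac1{|Q|}\sum_{Q'\in\mathrm{ch}_mQ,\ Q''\in\mathrm{ch}_nQ}(f,h_{Q'}^{Q''})\,h_{Q''}^{Q'},\tag{1}$$
where $h_{Q'}^{Q''}$ and $h_{Q''}^{Q'}$ are Haar functions on $Q'$ and $Q''$ with $\|h_{Q'}^{Q''}\|_\infty\|h_{Q''}^{Q'}\|_\infty\le1$. Its complexity is $\kappa=\max(m,n)+1$. As in [T1], shifts have finitely many nonzero terms, and no estimate depends on their number.

### Previous results

Lacey, Petermichl and Reguera [LPR] proved $\|\mathbb S\|_{L^2(w)}\le C(\kappa,d)[w]_{A_2}$ with exponential growth in $\kappa$. Polynomial growth was obtained in the solution of the $A_2$ conjecture [H, HPTV]. The linear bound
$$\|\mathbb S\|_{L^2(w)}\le C_d\,\kappa\,[w]_{A_2}\tag{2}$$
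is the main theorem of Treil [T1, Theorem 4.1], with $C_d=C4^d$. See also Hytönen et al. [HL+], who treat $L^p(w)$ and maximal truncations.

Sparse domination also gives linear growth [CR, CDO], and [BCTW] records this as the best known rate. Recent work such as [CLR, GL] extends the theory in other directions. I know of no earlier bound that is linear in $[w]_{A_2}$ and sublinear in $\kappa$.

It is also well known that a square function argument bounds (1) uniformly in $\kappa$, at the cost of a higher power of the characteristic. With the sharp square function bound of [HTV], it gives $C_d[w]_{A_2}^{5/2}$. Dimension-free linear bounds for martingale multipliers are due to Thiele, Treil and Volberg [TTV].

### New results

**Theorem 1.** *There are absolute constants $c,C>0$ such that for all $d\ge1$, $m,n\ge0$ and $A\ge1$,*
$$c\,A\sqrt{\min(\kappa,A)}\ \le\ \sup_{\mathbb S}\ \sup_{[w]_{A_2}\le A}\|\mathbb S\|_{L^2(w)}\ \le\ C\,A\sqrt{\min(\kappa,A)},$$
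*where $\mathbb S$ ranges over the shifts (1) with parameters $(m,n)$.*

Thus $\kappa$ in (2) can be replaced by $\sqrt\kappa$, and by nothing smaller. The best power of $[w]_{A_2}$ in a bound independent of the complexity is $3/2$.

Treil proves (2) for a wider class than (1), and the following definition includes both. For $r\ge1$ put
$$D_Q^{m,r}f=\sum_{R\in\mathrm{ch}_{m+r}Q}\langle f\rangle_R1_R-\sum_{R\in\mathrm{ch}_mQ}\langle f\rangle_R1_R.$$
A *shift of type $(m,n;r)$* is a finite sum
$$\mathbb S=\sum_QD_Q^{n,r}\,T_Q\,D_Q^{m,r},$$
where $T_Q$ has an integral kernel supported in $Q\times Q$ and bounded by $|Q|^{-1}$. Its complexity is
$$\kappa=\max(m,n)+r.$$
The shifts (1) have type $(m,n;1)$. The shifts of [T1, Definition 2.2] are exactly those of type $(0,0;\kappa)$.

**Theorem 2.** *For $1<p<\infty$ and $A\ge1$ set*
$$N_p(\kappa,r,A)=r\,A^{\max\{1,\frac1{p-1}\}}\,\min\Big\{\frac\kappa r,\ A^{\min\{1,\frac1{p-1}\}}\Big\}^{1/2}.$$

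*(a) Every shift of type $(m,n;r)$ satisfies $\|\mathbb S\|_{L^p(w)}\le C_pN_p(\kappa,r,[w]_{A_p})$.*

*(b) Suppose that $p\ge2$ and $m\ge n$, or that $p\le2$ and $m\le n$. For every $d,r,A$ there are a weight with $[w]_{A_p}\le A$ and a shift of type $(m,n;r)$ such that $\|\mathbb S\|_{L^p(w)}\ge c_pN_p(\kappa,r,A)$. If $r=1$, the shift can be taken of the form (1).*

*The constants depend only on $p$.*

Theorem 1 is the case $p=2$, $r=1$. When $r=\kappa$, part (a) recovers Treil's theorem without the factor $4^d$, and part (b) shows that linear growth is optimal in his full class. The gain over (2) is therefore at least $\sqrt{\kappa/r}$, and no gain in $\kappa$ is possible without restricting $r$.

The main step is a two-weight estimate of the mixed type introduced in [HP]. Let
$$[w,\sigma]_{A_2}=\sup_Q\langle w\rangle_Q\langle\sigma\rangle_Q,\qquad [w]_\infty=\sup_Q\frac1{w(Q)}\int_Q\sup_{R\in\mathcal D,\,R\subset Q}\langle w\rangle_R1_R .$$
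Note that $[w]_\infty\ge1$.

**Theorem 3.** *For every shift of type $(m,n;r)$ and all weights $w,\sigma$,*
$$\|\mathbb S(\cdot\,\sigma)\|_{L^2(\sigma)\to L^2(w)}^2\le C\,[w,\sigma]_{A_2}\min\big\{r\kappa([w]_\infty+[\sigma]_\infty),\ r^2[w]_\infty[\sigma]_\infty\big\},$$
*where $C$ is absolute.*

Theorem 1 cannot be obtained by improving the constant in the usual sparse bound, because that constant does grow linearly (see the end of Section 7). Instead, we group the cubes by the size of $\langle w\rangle_Q$, in ranges whose multiplicative width is a power of $\kappa$. Within one range, the complexity enters a *quadratic* Carleson estimate only linearly. Distant ranges are almost orthogonal.

## 2. Reduction and standard tools

The maximal cubes occurring in a shift are disjoint. By Hölder's inequality it suffices to work inside one of them, $Q_0$. Normalize its measure to be $1$ and write $E$ for the integral. Let $\mathcal F_k$ be generated by $\mathrm{ch}_kQ_0$, let $E_k$ be the corresponding conditional expectation, and put
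$$\delta_j=E_{j+r}-E_j,\qquad Mh=\sup_kE_k|h|.$$
The kernel bound gives
$$|(\mathbb Sf,g)|\le\Lambda(f,g)=\Lambda_{m,n,r}(f,g):=\sum_{k\ge0}E\big[E_k|\delta_{k+m}f|\cdot E_k|\delta_{k+n}g|\big].\tag{3}$$
We prove all upper bounds for $\Lambda$.

For a weight $w$, the conditional expectation with respect to $w\,dx$ is $E_k^wh=E_k(hw)/E_kw$. The associated maximal operator is $M^w$.

The following facts hold for any finite measure and any filtration, with constants depending only on $p\in(1,\infty)$. In particular, they apply to $E_k^w$ on $L^p(w)$. We use Doob's inequality $\|Mh\|_p\le p'\|h\|_p$, Burkholder's inequality $\|(\sum_k|E_{k+1}h-E_kh|^2)^{1/2}\|_p\le C_p\|h\|_p$, and Stein's inequality [S]
$$\Big\|\Big(\sum_k|E_kh_k|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_p.\tag{4}$$
They imply
$$\Big\|\Big(\sum_j|E_{j+r}h-E_jh|^2\Big)^{1/2}\Big\|_p\le C_p\sqrt r\,\|h\|_p.\tag{5}$$
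Indeed, let $H_i=E_{(i+2)r}h-E_{ir}h$. For $ir\le j<(i+1)r$ we have $\delta_jh=E_{j+r}H_i-E_jH_i$. By (4), the left side of (5) is at most $C_p\sqrt r\|(\sum_i|H_i|^2)^{1/2}\|_p$. Now apply Burkholder's inequality to the martingale $(E_{ir}h)_i$.

A nonnegative adapted sequence $(c_k)$ is *$B$-Carleson* if $E_j\sum_{k\ge j}c_k\le B$ for all $j$. For every nonnegative adapted $(h_k)$ we then have
$$E\sum_kc_kh_k\le B\,E\sup_kh_k.\tag{6}$$
To see this, condition at the first $k$ with $h_k>\lambda$ and integrate in $\lambda$. Consequently,
$$\Big\|\Big(\sum_kc_k|E_kh|^2\Big)^{1/2}\Big\|_p\le C_p\sqrt B\,\|h\|_p.\tag{7}$$
For $p\ge2$, test the sum against $0\le\chi\in L^{(p/2)'}$. By (6), the result is at most $BE[(Mh)^2M\chi]$. For $p<2$, bound the sum by $(Mh)^{2-p}\sum_kc_k|E_kh|^p$ and use (6) on the second factor. In both cases the inequalities of Hölder and Doob give (7).

We say that $(c_k)$ is *$B$-Carleson for $w$* if the condition holds with $E_j^w$. Equivalently, $E_j\sum_{k\ge j}c_kE_kw\le BE_jw$.

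Finally, we use the following theorem of Nazarov, Treil and Volberg [NTV]. The form stated here, with an absolute constant, is the case $p=2$ of [T2, Theorem 2.1].

**Bilinear embedding theorem.** *Let $(c_k)$ be nonnegative and adapted. Suppose that for all $j$*
$$E_j\Big[w\Big(\sum_{k\ge j}c_kE_k\sigma\Big)^2\Big]\le B^2E_j\sigma,$$
*and that the same holds with $w$ and $\sigma$ interchanged. Then*
$$\sum_kE\big[c_k|E_k(\phi\sigma)|\,|E_k(\psi w)|\big]\le CB\|\phi\|_{L^2(\sigma)}\|\psi\|_{L^2(w)}.$$

## 3. Carleson estimates for the weights

In Sections 3–5, $w$ and $\sigma$ are arbitrary weights. Set
$$u_k=E_kw,\qquad \beta_k=\frac{E_k|\delta_kw|}{u_k},\qquad b_k=\frac{E_k|\delta_{k+n}w|}{u_k}=E_k^w\beta_{k+n},$$
$$v_k=E_k\sigma,\qquad \alpha_k=\frac{E_k|\delta_k\sigma|}{v_k},\qquad a_k=\frac{E_k|\delta_{k+m}\sigma|}{v_k}=E_k^\sigma\alpha_{k+m}.$$
The sequences $\alpha,\beta,a,b$ are adapted and take values in $[0,2]$.

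Part (i) of the next lemma is a variant of Buckley's summation condition [Bu1]. Part (ii) involves no weight characteristic, and it is the source of the square root.

**Lemma 4.**

*(i) The sequence $(\beta_k^2)$ is $8r[w]_\infty$-Carleson for $w$.*

*(ii) For $\lambda>0$ and $K>1$, the sequence $\big(b_k^21_{\{\lambda/K<u_k\le\lambda\}}\big)$ is Carleson for $w$ with constant $8n+4r(2+\log 2K)$.*

*The same statements hold for $\sigma,v,\alpha,a,m$ in place of $w,u,\beta,b,n$.*

*Proof.* Consider the convex function
$$\Phi_\lambda(t)=\begin{cases}t\log(t/\lambda)+2\lambda,&0<t\le\lambda,\\ 2t,&t\ge\lambda.\end{cases}$$
For $0<s\le\lambda$ and $t>0$,
$$\Phi_\lambda(t)-\Phi_\lambda(s)-\Big(1+\log\frac s\lambda\Big)(t-s)\ge\frac{(t-s)^2}{2(t+s)}.\tag{8}$$
For $t\le\lambda$ this follows from Taylor's formula, since $\Phi_\lambda''(x)=1/x$ on $(0,\lambda)$. For $t>\lambda$, the case $t=\lambda$ shows that the left side is at least
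$$\frac{(\lambda-s)^2}{2(\lambda+s)}+(t-\lambda)\ \ge\ \frac12\Big(\frac{(\lambda-s)^2}{\lambda+s}+\frac{(t-\lambda)^2}{t-\lambda}\Big),$$
and Cauchy–Schwarz gives (8).

Conditional Cauchy–Schwarz gives
$$u_k\beta_k^2\le2E_k\frac{(u_{k+r}-u_k)^2}{u_{k+r}+u_k}.$$
Hence, for every positive $\mathcal F_k$-measurable $\lambda$,
$$u_k\beta_k^21_{\{u_k\le\lambda\}}\le4E_k\big[\Phi_\lambda(u_{k+r})-\Phi_\lambda(u_k)\big].\tag{9}$$
Here we used (8) on $\{u_k\le\lambda\}$ and Jensen's inequality on its complement.

(i) Fix $j$ and $i\in[j,j+r)$. Along the progression $k=i,i+r,\dots$, apply (9) with $\lambda_k=\max(u_i,u_{i+r},\dots,u_k)$. By the definition of $\Phi$,
$$\Phi_{\lambda_k}(u_{k+r})=\Phi_{\lambda_{k+r}}(u_{k+r}),\qquad 0\le\Phi_{\lambda_k}(u_k)\le2\lambda_k.$$
So the right side of (9) telescopes, and the sum of $E_j(u_k\beta_k^2)$ along the progression is at most
$$8E_j\sup_{k\ge j}u_k\le8[w]_\infty u_j.$$
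Add the $r$ progressions.

(ii) By conditioning at the first index $k\ge j$ with $\lambda/K<u_k\le\lambda$, it suffices to check the Carleson condition on the set $\{\lambda/K<u_j\le\lambda\}$. Jensen's inequality and $\beta_{k+n}\le2$ give
$$u_kb_k^21_{\{u_k\le\lambda\}}\le E_k\big[u_{k+n}\beta_{k+n}^21_{\{u_{k+n}\le2\lambda\}}\big]+4\cdot1_{\{u_k\le\lambda\}}E_k\big[u_{k+n}1_{\{u_{k+n}>2\lambda\}}\big].\tag{10}$$

For the first term use (9) with $2\lambda$. For $l\ge j$ we have
$$4\lambda-u_j\log 2K\le\Phi_{2\lambda}(u_j)\le E_j\Phi_{2\lambda}(u_l)\le4\lambda+2u_j.$$
Telescoping along $r$ progressions therefore gives
$$E_j\sum_{l\ge j}u_l\beta_l^21_{\{u_l\le2\lambda\}}\le4r(2+\log2K)u_j.$$

The second term of (10) is at most
$$8E_k\big[(u_{k+n}-\lambda)_+-(u_k-\lambda)_+\big].$$
On $\{u_k\le\lambda\}$ this holds because $t\le2(t-\lambda)$ for $t>2\lambda$. Elsewhere it holds by Jensen's inequality. After we apply $E_j$ and sum over $k\ge j$, these terms telescope to at most $8nu_j$. ∎

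The next lemma uses the function $(uv)^{1/4}$, as in Beznosova [Be] and Nazarov–Volberg [NV].

**Lemma 5.** *Let $s_k=(u_kv_k)^{1/4}$. Then $E_j\sum_{k\ge j}s_ka_kb_k\le32\kappa s_j$ for all $j$.*

*Proof.* Fix $k$ and put $U=u_{k+\kappa}/u_k$ and $V=v_{k+\kappa}/v_k$. Since $n+r\le\kappa$, we have $\delta_{k+n}w=\delta_{k+n}(u_{k+\kappa}-u_k)$. Thus $b_k\le2E_k|U-1|$. As $E_kU=1$,
$$b_k^2\le4E_k(\sqrt U-1)^2\,E_k(\sqrt U+1)^2\le32\,(1-E_k\sqrt U).$$
Likewise $a_k^2\le32(1-E_k\sqrt V)$. Applying the arithmetic–geometric mean inequality twice gives $a_kb_k\le32(1-E_k(UV)^{1/4})$, that is,
$$s_ka_kb_k\le32(s_k-E_ks_{k+\kappa}).$$
Apply $E_j$ and sum. The result is at most $32\sum_{k=j}^{j+\kappa-1}E_js_k$, and $E_js_k\le s_j$ by Hölder's inequality. ∎

## 4. The testing estimate

**Proposition 6.** *Let $A=[w,\sigma]_{A_2}$. For every $j$,*
$$E_j\Big[w\Big(\sum_{k\ge j}a_kb_kv_k\Big)^2\Big]\le Cr\kappa A[\sigma]_\infty v_j.$$

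*Proof.* Restricting to an atom of $\mathcal F_j$, we may assume $j=0$. Put
$$K=2(\kappa/r)^4.$$
Let $I_k$ be the integer with $K^{I_k-1}<u_k\le K^{I_k}$. Write $z_k=a_kb_kv_k$ and $Z_i=\sum_kz_k1_{\{I_k=i\}}$. Let $\tau_k$ be the first $l>k$ with $u_l/u_k\notin[K^{-1},K]$, or $\infty$ if there is none.

If $l>k$ and $|I_l-I_k|\ge2$, then $l\ge\tau_k$. Therefore
$$\Big(\sum_kz_k\Big)^2\le3\sum_{i\in\mathbb Z}Z_i^2+2\sum_kz_k\sum_{l\ge\tau_k}z_l.\tag{11}$$

*The first sum.* Since $r\log 2K\le C\kappa$, Lemma 4(ii) shows that $(b_k^21_{\{I_k=i\}})_k$ is $C\kappa$-Carleson for $w$. For $\psi\ge0$, Cauchy–Schwarz and (7) give
$$E[wZ_i\psi]=E\Big[w\sum_k1_{\{I_k=i\}}a_kv_k\cdot b_kE_k^w\psi\Big]\le C\sqrt\kappa\,\Big(E\sum_k1_{\{I_k=i\}}a_k^2v_k^2u_k\Big)^{1/2}\|\psi\|_{L^2(w)}.$$
Take the supremum over $\psi$, square, and sum over $i$. Using $u_kv_k\le A$, then $a_k^2\le E_k^\sigma\alpha_{k+m}^2$, and then Lemma 4(i), we get
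$$\sum_iE[wZ_i^2]\le C\kappa A\,E\sum_ka_k^2v_k\le C\kappa A\,E\sum_k\alpha_k^2v_k\le Cr\kappa A[\sigma]_\infty v_0.$$

*The second sum.* Fix $k$ and write $\tau=\tau_k$. We claim that
$$E_k[s_\tau1_{\{\tau<\infty\}}]\le2K^{-1/4}s_k.\tag{12}$$
Optional stopping gives $E_k[u_\tau1_{\{\tau<\infty\}}]\le u_k$, and likewise for $v$. Hence the event $\{\tau<\infty,\ u_\tau<u_k/K\}$ contributes at most $K^{-1/4}s_k$. The event $\{\tau<\infty,\ u_\tau>Ku_k\}$ has conditional probability at most $1/K$. By Hölder's inequality with exponents $4,4,2$, it contributes at most $K^{-1/2}s_k$. This proves (12).

Now $u_lv_l\le A^{3/4}s_l$. Apply Lemma 5 on each set $\{\tau=j'\}$ and then use (12):
$$E_k\Big[w\sum_{l\ge\tau}z_l\Big]=E_k\sum_{l\ge\tau}a_lb_lu_lv_l\le64\kappa A^{3/4}K^{-1/4}s_k.$$
By Lemma 5, the sequence $(s_ka_kb_k)$ is $32\kappa A^{1/4}$-Carleson. So (6) gives
$$E\sum_kz_ks_k\le32\kappa A^{1/4}E\sup_kv_k\le32\kappa A^{1/4}[\sigma]_\infty v_0.$$
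The integral against $w$ of the second sum in (11) is therefore at most $C\kappa^2K^{-1/4}A[\sigma]_\infty v_0$. Finally, $\kappa^2K^{-1/4}\le r\kappa$. ∎

## 5. Proof of Theorem 3

Write $f=\phi\sigma$ and $g=\psi w$. Put $\phi_k=E_k^\sigma\phi$, $\psi_k=E_k^w\psi$, and
$$x_k=\frac{E_k|\delta_{k+m}f|}{v_k},\qquad y_k=\frac{E_k|\delta_{k+n}g|}{u_k}.$$
Then $\Lambda(f,g)=\sum_kE[u_kv_kx_ky_k]$. As in [NTV], we split each martingale difference into a weighted difference and a term involving the oscillation of the weight.

**Lemma 7.**

*(i) For $1<p<\infty$, $\ \|(x_k)\|_{L^p(\sigma;\ell^2)}\le C_p(r[\sigma]_\infty)^{1/2}\|\phi\|_{L^p(\sigma)}$.*

*(ii) We have $x_k\le x_k'+a_k|\phi_k|$, where $(x_k')$ is nonnegative and adapted, and $\|(x_k')\|_{L^2(\sigma;\ell^2)}\le2\sqrt\kappa\,\|\phi\|_{L^2(\sigma)}$.*

*The same statements hold for $y,\psi,w,b$.*

*Proof.* (i) Since $E_jf=\phi_jv_j$,
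$$\delta_jf=(\phi_{j+r}-\phi_j)v_{j+r}+\phi_j\delta_j\sigma.$$
With $j=k+m$ this gives
$$x_k\le E_k^\sigma\big[\,|\phi_{k+m+r}-\phi_{k+m}|+\alpha_{k+m}|\phi_{k+m}|\,\big].$$
Work with the measure $\sigma\,dx$. Inequality (4) removes $E_k^\sigma$. The first term is then bounded by (5), and the second by (7) and Lemma 4(i).

(ii) We have $\delta_{k+m}=\delta_{k+m}E_{k+\kappa}$, and $\phi_k$ is $\mathcal F_k$-measurable. Hence
$$\delta_{k+m}f=\delta_{k+m}\big[(\phi_{k+\kappa}-\phi_k)v_{k+\kappa}\big]+\phi_k\delta_{k+m}\sigma.$$
So we may take $x_k'=2E_k^\sigma|\phi_{k+\kappa}-\phi_k|$. By orthogonality of martingale differences,
$$\sum_k\|\phi_{k+\kappa}-\phi_k\|^2_{L^2(\sigma)}\le\kappa\|\phi\|^2_{L^2(\sigma)}.\qquad∎$$

Let $A=[w,\sigma]_{A_2}$ and $\|\phi\|_{L^2(\sigma)}=\|\psi\|_{L^2(w)}=1$. For nonnegative adapted sequences $\xi,\zeta$, Cauchy–Schwarz gives
$$\sum_kE[u_kv_k\xi_k\zeta_k]\le A^{1/2}\|\xi\|_{L^2(\sigma;\ell^2)}\|\zeta\|_{L^2(w;\ell^2)}.\tag{13}$$
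Together with Lemma 7(i), this yields
$$\Lambda(f,g)\le Cr\big(A[w]_\infty[\sigma]_\infty\big)^{1/2}.\tag{14}$$

For the other bound, Lemma 7(ii) gives $x_k\le x_k'+\min(x_k,a_k|\phi_k|)$ and $y_k\le y_k'+b_k|\psi_k|$. Hence
$$x_ky_k\le x_k'y_k+x_ky_k'+a_kb_k|\phi_k||\psi_k|.$$
By (13) and Lemma 7, the first two terms contribute at most $C(r\kappa A)^{1/2}([w]_\infty^{1/2}+[\sigma]_\infty^{1/2})$ to $\Lambda$. The third contributes
$$\sum_kE\big[a_kb_k|E_k(\phi\sigma)|\,|E_k(\psi w)|\big].$$
Apply the bilinear embedding theorem with $c_k=a_kb_k$. Its hypotheses are Proposition 6 and the same proposition with $(\sigma,m)$ and $(w,n)$ interchanged. We obtain
$$\Lambda(f,g)\le C\big(r\kappa A([w]_\infty+[\sigma]_\infty)\big)^{1/2}.\tag{15}$$
Estimates (3), (14) and (15) prove Theorem 3. ∎

## 6. Proof of Theorem 2(a)

From now on $\sigma=w^{-1/(p-1)}$, so the dual of $L^p(w)$ is $L^{p'}(\sigma)$. We have
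$$[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)},\qquad\Lambda_{m,n,r}(f,g)=\Lambda_{n,m,r}(g,f),\qquad N_{p'}(\kappa,r,A^{1/(p-1)})=N_p(\kappa,r,A).$$
By duality it therefore suffices to prove both parts of Theorem 2 for $p\ge2$.

In this section $A=[w]_{A_p}$. Monotonicity of power means gives $u_k\le Av_k^{1-p}\le A(E_kw^{1/2})^2$. Doob's inequality on each cube, and the same argument for $\sigma$, give
$$[w]_\infty\le4A,\qquad[\sigma]_\infty\le4A^{1/(p-1)}.\tag{16}$$
The case $p=2$ now follows from (14) and (15).

For $p>2$ we use a standard step of sharp extrapolation [DGPP, D]. We include the proof to show that it is dimension-free.

**Lemma 8.** *Let $p>2$, and let $F\in L^p(w)$ and $G\in L^{p'}(\sigma)$ be nonnegative and nonzero. There is a weight $W$ on $Q_0$ with $[W]_{A_2}\le C_pA$ and*
$$\|F\|_{L^2(W)}\|G\|_{L^2(W^{-1})}\le\sqrt2\,\|F\|_{L^p(w)}\|G\|_{L^{p'}(\sigma)}.$$

*Proof.* From $u_k\le Av_k^{1-p}$ one obtains Lerner's pointwise inequality [L]:
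$$Mh\le A\Big(M^\sigma\big[\sigma^{-1}(M^w(h/w))^{p'-1}\big]\Big)^{p-1}.$$
Doob's inequality in $L^p(\sigma)$ and in $L^{p'}(w)$ then gives Buckley's bound [Bu2]: the norm $R$ of $M$ on $L^{p'}(\sigma)$ is at most $C_pA$.

Normalize $F$ and $G$ to have norm one, and let $H=\sum_{j\ge0}(2R)^{-j}M^jG$, where $M^j$ is the $j$-th iterate. Then $H>0$, $H\ge G$, $\|H\|_{L^{p'}(\sigma)}\le2$ and $MH\le2RH$. Put $\theta=\frac{p-2}{p-1}$ and $W=H^\theta w^{1-\theta}$. Then
$$E_kW\le(E_kH)^\theta u_k^{1-\theta},\qquad E_kW^{-1}\le(2R/E_kH)^\theta v_k.$$
Thus $[W]_{A_2}\le(2R)^\theta A^{1-\theta}\le C_pA$. Since $2-\theta=p'$, we have $E[G^2W^{-1}]\le E[G^{p'}\sigma]=1$. Hölder's inequality gives $E[F^2W]\le\|H\|_{L^{p'}(\sigma)}^\theta\le2$. ∎

Let $\|f\|_{L^p(w)}=\|g\|_{L^{p'}(\sigma)}=1$. Lemma 8 for $|f|,|g|$, combined with the case $p=2$, gives
$$\Lambda(f,g)\le C_p\sqrt{r\kappa}\,A.\tag{17}$$

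Next, in the notation of Section 5, put $F_k=x_k\sigma$ and $G_k=y_kw$. Apply Lemma 8 to $F=(\sum F_k^2)^{1/2}$ and $G=(\sum G_k^2)^{1/2}$; if either vanishes, then $\Lambda(f,g)=0$. Cauchy–Schwarz gives
$$\Lambda(f,g)=\sum_kE[E_kF_k\,E_kG_k]\le[W]_{A_2}^{1/2}\|F\|_{L^2(W)}\|G\|_{L^2(W^{-1})}\le C_pA^{1/2}\|F\|_{L^p(w)}\|G\|_{L^{p'}(\sigma)}.$$
Since $\sigma^pw=\sigma$ and $w^{p'}\sigma=w$, the last two norms equal $\|x\|_{L^p(\sigma;\ell^2)}$ and $\|y\|_{L^{p'}(w;\ell^2)}$. Also $\|\phi\|_{L^p(\sigma)}=\|\psi\|_{L^{p'}(w)}=1$. Lemma 7(i) and (16) now give
$$\Lambda(f,g)\le C_p\,r\,A^{1+\frac1{2(p-1)}}.\tag{18}$$
The smaller of the bounds (17) and (18) is $C_pN_p(\kappa,r,A)$. ∎

## 7. Proof of Theorem 2(b)

Let $p\ge2$ and $m\ge n$. After a translation and dilation, take $Q_0=[0,1)^d$. Let $\varepsilon_0,\varepsilon_1,\dots$ be the Rademacher functions of the first coordinate. Thus $\varepsilon_j$ is $\mathcal F_{j+1}$-measurable and independent of $\mathcal F_j$.

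We construct nonzero $w,f,g$, depending on finitely many $\varepsilon_j$, such that $[w]_{A_p}\le A$ and
$$\rho:=\frac{\Lambda_{m,n,r}(f,g)}{\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}}\ge c_pN_p(\kappa,r,A).\tag{19}$$

This suffices. Extend $w$ periodically, which preserves its dyadic characteristic, and extend $f,g$ by zero. For $Q\subset Q_0$ give $T_Q$ the kernel
$$|Q|^{-1}\operatorname{sgn}(D_Q^{n,r}g)(x)\,\operatorname{sgn}(D_Q^{m,r}f)(y),$$
where $\operatorname{sgn}0=0$. Only finitely many of these kernels are nonzero, and equality holds in (3). If $r=1$, the sign functions restrict to Haar functions on the cubes of $\mathrm{ch}_nQ$ and $\mathrm{ch}_mQ$, because $f$ and $g$ depend on one coordinate. So the shift has the form (1).

In Steps 1 and 2, $r=1$ and
$$J=\lfloor A/(2\cdot3^p)\rfloor.$$
If $J<4$, then $A\le C_p$, and the choice $w=1$, $f=\varepsilon_m$, $g=\varepsilon_n$ gives $\rho=1$, which is (19). So assume $J\ge4$.

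### Step 1: $r=1$ and $m\ge3$

Let
$$L=\min\big\{\lfloor(m-1)/2\rfloor,\ \lfloor J^{1/(p-1)}\rfloor\big\}\ge1.$$
Choose $t\in\{L,\dots,2L\}\setminus\{n,\dots,n+L-1\}$, so that $L\le t<m$. Take $J$ consecutive blocks of signs, each of length $\ell=m+2L$:
$$\varepsilon^i_l=\varepsilon_{(i-1)\ell+l},\qquad1\le i\le J,\quad0\le l<\ell.$$
From block $i$ define
$$\chi_i=1_{\{\varepsilon_t^i=1\}},\qquad h_i=1+\frac12\operatorname{sgn}\sum_{l=0}^{L-1}\varepsilon^i_{n+l},$$
$$\eta_i=1+\frac1L\sum_{q=1}^{2L}\pi_q^i,\qquad\text{where }\ \pi_q^i=\prod_{l=0}^{q-1}(1+\varepsilon^i_{m+l}),\quad\pi_0^i=1.$$
Different blocks are independent, and $\chi_i$ is independent of $(h_i,\eta_i)$. Also
$$\tfrac12\le h_i\le\tfrac32,\qquad Eh_i=1,\qquad\eta_i\ge1,\qquad E\eta_i=3.$$

A sum $S$ of $L$ independent signs satisfies $E|S|\ge\sqrt{L/3}$, by Hölder's inequality and $ES^4\le3L^2$. Hence, for $0\le l<L$,
$$E[h_i\varepsilon^i_{n+l}]=\frac{E|S|}{2L}\ge\frac1{4\sqrt L},\qquad E[\eta_i\varepsilon^i_{m+l}]=\frac{2L-l}L\ge1.\tag{20}$$

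Suppose that exactly $q$ of the signs defining $\eta_i$ are $\mathcal F_k$-measurable. Then $E_k\eta_i\le\eta_i+2\pi_q^i\le3L\eta_i$. It follows that, for all $k$,
$$E_k[\eta_i^{1-p}]\,(E_k\eta_i)^{p-1}\le(3L)^{p-1}\le3^{p-1}J.\tag{21}$$

**The functions.** Put $w_{J+1}=g_{J+1}=J$ and $f_{J+1}=0$. For $i=J,\dots,1$ define
$$\begin{aligned}w_i&=2\chi_ih_iw_{i+1}+(1-\chi_i)\eta_i^{1-p},\\ f_i&=\chi_if_{i+1}+(1-\chi_i)\eta_i,\\ g_i&=2\chi_ih_ig_{i+1}.\end{aligned}$$
Take $w=w_1$, $f=f_1$, $g=g_1$, and write $\sigma_i=w_i^{-1/(p-1)}$. Independence and $2h_i\ge1$ give
$$Ew_i\le Ew_{i+1}+\tfrac12,\qquad E\sigma_i\le\tfrac12E\sigma_{i+1}+\tfrac32,\qquad E[f_i^pw_i]=E[f_{i+1}^pw_{i+1}]+\tfrac32.$$
In particular $Ew_i\le2J$ and $E\sigma_i\le3$ for all $i$. Moreover, $Eg=J$, and $g=w$ on the support of $g$. Therefore
$$\|f\|_{L^p(w)}^p=\tfrac32J,\qquad\|g\|_{L^{p'}(\sigma)}^{p'}=J.\tag{22}$$

**The characteristic.** Each atom of $\mathcal F_k$ falls under one of three cases.

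1. *Some $\mathcal F_k$-measurable $\chi_i$ vanishes on the atom.* For the first such $i$, the weight $w$ is a constant multiple of $\eta_i^{1-p}$ on the atom, and (21) applies.

2. *Case 1 fails, and $(i-1)\ell\le k<i\ell$ for some $i\le J$.* Then $w$ is a constant multiple of $w_i$ on the atom. If $\chi_i$ is $\mathcal F_k$-measurable, it equals $1$ there. Otherwise $\chi_i$ and $\eta_i$ are independent of $\mathcal F_k$, because $t<m$. In both situations the recursion gives $E_kw_i\le6J$ and $E_k\sigma_i\le3$.

3. *Case 1 fails, and $k\ge J\ell$.* Then $w$ is constant on the atom.

Hence $[w]_{A_p}\le6\cdot3^{p-1}J\le A$.

**The form.** For $j\ge k$ and any integrable $h$,
$$E_k|\delta_jh|\ge|E_k(\varepsilon_j\delta_jh)|=|E_k(\varepsilon_jh)|.$$
Take $k=(i-1)\ell+l$ with $1\le i\le J$ and $0\le l<L$. The event $\Omega_i=\{\chi_1=\dots=\chi_{i-1}=1\}$ belongs to $\mathcal F_k$ and contains the support of $g$. On this event $f=f_i$.

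The term $\chi_if_{i+1}$ does not depend on $\varepsilon_{k+m}=\varepsilon^i_{m+l}$. Since $l<t<m$, (20) gives
$$E_k(\varepsilon_{k+m}f)=\tfrac12E[\eta_i\varepsilon^i_{m+l}]\ge\tfrac12\quad\text{on }\Omega_i.$$
So the $k$-th term of $\Lambda(f,g)$ is at least
$$\tfrac12E\big[1_{\Omega_i}E_k(\varepsilon_{k+n}g)\big]=\tfrac12E[\varepsilon_{k+n}g]=\tfrac J2E[h_i\varepsilon^i_{n+l}]\ge\frac J{8\sqrt L}.$$
There are $JL$ such indices $k$. By (22),
$$\rho\ge\frac{J\sqrt L}{12}\ge c_pA\min\{m+1,A^{1/(p-1)}\}^{1/2},$$
which is (19).

### Step 2: $r=1$ and $m\le2$

Here we need only $\rho\ge c_pA$, and a dyadic version of the usual power weight suffices. Let $B_k=\{\varepsilon_0=\dots=\varepsilon_{k-1}=1\}$, with $B_0=Q_0$. For $0\le i<J$ put $w=2^i$ and $f=(-1)^i$ on $B_i\setminus B_{i+1}$. On $B_J$ put $w=J2^J$ and $f=(-1)^J$. Let $g=w1_{B_J}$.

On $B_k$, $k\le J$, we have $w\ge2^k$ and $E_kw\le\frac32J2^k$. On all other atoms $w$ is constant. Hence $[w]_{A_p}\le\frac32J\le A$. Also (22) holds.

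For $j<J$, the average of $f$ over $B_{j+1}$ is zero or has sign $(-1)^{j+1}$. Thus $|\delta_jf|\ge\frac12$ on $B_j$. Moreover, $|\delta_jg|=J2^j1_{B_j}$. Each term of $\Lambda$ with $k<J-2$ is therefore at least $2^{-m-1}J\ge J/8$. This gives $\rho\ge J/24$.

### Step 3: general $r$

For a function $h$ of the signs, let $\tilde h$ be obtained by replacing each $\varepsilon_i$ with $\varepsilon_{ri+r-1}$. This preserves joint distributions, and $E_k\tilde h=(E_{\lfloor k/r\rfloor}h)^\sim$. In particular, it preserves $A_p$ characteristics and weighted norms.

Splitting the sum (3) according to $k\bmod r$, we find
$$\Lambda_{m,n,r}(\tilde f,\tilde g)=\sum_{e=0}^{r-1}\Lambda_{m_e,n_e,1}(f,g),\qquad m_e=\Big\lfloor\frac{m+e}r\Big\rfloor,\quad n_e=\Big\lfloor\frac{n+e}r\Big\rfloor.$$
Each of $m_e,n_e$ takes at most two values, so some pair $(m',n')$ occurs at least $r/4$ times. This pair satisfies $m'\ge n'$ and
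$$m'+1\ge\max(1,m/r)\ge\kappa/(2r).$$
Take $w,f,g$ from the case $r=1$ with parameters $(m',n')$. Then $\tilde w,\tilde f,\tilde g$ give
$$\rho\ge c_p\,rA\min\{\kappa/r,\ A^{1/(p-1)}\}^{1/2}.$$
This is (19). Theorem 2 is proved, and with it Theorem 1. ∎

### Remark: the sparse constant is linear

Let $m=n\ge1$ and $r=1$. On $Q_0$ put
$$\pi=\prod_{l=m}^{2m-1}(1+\varepsilon_l),\qquad f=(1+\varepsilon_{m-1})\pi,\qquad g=(1-\varepsilon_{m-1})\pi,$$
and extend $f,g$ by zero. For $k<m$ we have $E_k(\varepsilon_{k+m}f)=E_k(\varepsilon_{k+m}g)=1$. So some shift (1) satisfies $(\mathbb Sf,g)\ge m$.

On the other hand, $\langle f\rangle_Q\langle g\rangle_Q$ is $0$ or $1$ for dyadic $Q\subset Q_0$, and it is $|Q|^{-2}$ for $Q\supset Q_0$. Thus
$$\sum_{Q\in\mathcal S}|Q|\langle f\rangle_Q\langle g\rangle_Q\le3$$
for every $\frac12$-sparse family $\mathcal S\subset\mathcal D$. Domination by such forms therefore requires a constant of order $\kappa$, although the best constant in the linear $A_2$ bound has order $\sqrt\kappa$.
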